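\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title[Nonradial ground states in a ball]{Nonradial ground states for systems of Schr\"odinger equations in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the autonomous system
\[
\begin{cases}
-\Delta u_i+\lambda_iu_i=\frac1p\,\partial_iF(u_1,u_2,u_3)&\text{in }\Omega,\\
u_i=0&\text{on }\partial\Omega,
\end{cases}
\qquad i=1,2,3,
\]
where $\lambda_i>0$ and $F$ is homogeneous of subcritical degree $p>2$. In the whole space its ground states are radial, whatever $F$ is. For every dimension and every $p$ we find a system whose ground states in a ball are all nonradial and, up to signs, positive. In dimension at least two, the same system violates the Faber--Krahn inequality. For $p=4$ it is a cubic Gross--Pitaevskii system, and in that class three components are necessary.
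\end{abstract}

\maketitle

\section{Introduction}

Ground states of coupled Schr\"odinger equations describe mixtures of Bose--Einstein condensates and incoherent optical beams, and there is a large literature on their existence and shape (see, e.g., \cite{AC,Correia,LW,Sirakov,ST,TW,WW}). One of the first questions about them is whether they inherit the symmetry of the domain.

We study this question for the problem
\begin{equation}\label{P}\tag{$\mathcal P$}
\begin{cases}
-\Delta u_i+\lambda_iu_i=\frac1p\,\partial_iF(U)&\text{in }\Omega,\\
u_i=0&\text{on }\partial\Omega,
\end{cases}
\qquad i=1,\dots,k.
\end{equation}
Here $U=(u_1,\dots,u_k)$, $\Omega\subset\R^N$ is a bounded domain, $\lambda_i>0$ and $2<p<2^*$, with $2^*=2N/(N-2)$ if $N\ge3$ and $2^*=\infty$ otherwise. We always assume that
\begin{equation}\label{F}\tag{$F$}
F\in C^2(\R^k)\text{ is $p$-homogeneous, even in each variable and positive somewhere.}
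\end{equation}
The model case is $p=4$, $N\le 3$ and $F(U)=\sum_{i,j}\beta_{ij}u_i^2u_j^2$ with $\beta_{ij}=\beta_{ji}$, that is, the cubic system
\begin{equation}\label{cubic}
-\Delta u_i+\lambda_iu_i=\sum_{j=1}^k\beta_{ij}u_j^2u_i .
\end{equation}

Solutions of \eqref{P} are the critical points in $H^1_0(\Omega)^k$ of
\[
\J(U)=\frac12\I(U)-\frac1p\int_\Omega F(U),\qquad
\I(U):=\sum_{i=1}^k\int_\Omega|\nabla u_i|^2+\lambda_iu_i^2 .
\]
A \emph{ground state} is a solution with the least value of $\J$ among \emph{all} nonzero solutions, including those with some zero components. Since $F$ may change sign, only the maps with $\int_\Omega F(U)>0$ can be projected on the Nehari manifold (cf.\ the admissible pairs in \cite[Section 3]{DM}). We put
\[
c(\Omega):=\inf\Big\{\I(U)\;\Big|\;U\in H^1_0(\Omega)^k,\ \int_\Omega F(U)=1\Big\}.
\]
This infimum is attained, by the compactness of the Sobolev embedding. The ground states are exactly the minimizers multiplied by $c(\Omega)^{1/(p-2)}$, and their energy is $(\frac12-\frac1p)c(\Omega)^{p/(p-2)}$.

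If $\Omega$ is a ball, positive solutions are radial when $k=1$, by Gidas, Ni and Nirenberg \cite{GNN}, and when the system is cooperative, by Troy \cite{Troy}. Without cooperativity, neither moving planes nor Schwarz symmetrization is available, and for this reason Brezis and Lieb \cite{BL} left open the symmetry of ground states in $\R^N$. It turned out that in $\R^N$, $N\geq2$, cooperativity is not needed: ground states are radial about a point, by the results of Lopes \cite{L1}, Mari\c{s} \cite{M}, and Byeon, Jeanjean and Mari\c{s} \cite{BJM}. In a ball their reflection method gives only an axis of symmetry \cite{L2,M}.

Several nonradial minimizers in radial domains are known, but they solve other problems. Some involve Neumann conditions or more general constraints \cite{L2,M}, and some involve weights \cite{LWZ}. Others are the segregated solutions of competitive systems \cite{ST,TW}, which minimize $\J$ under one constraint for each component and are not ground states in the above sense. To the best of our knowledge, it was not known whether the ground states of \eqref{P} in a ball must be radial, even for \eqref{cubic}. We show that the answer is negative.

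\begin{Th}\label{Th1}
Let $N\ge1$, $2<p<2^*$ and $k=3$. There exist $\lambda_1,\lambda_2,\lambda_3>0$, a function $F$ satisfying \eqref{F} and a ball $B$ centered at the origin such that every ground state $U$ of \eqref{P} in $B$ has the following properties:
\begin{enumerate}
\item $U(-x)\not\equiv U(x)$, and so $U$ is not radial;
\item each component of $U$ is either positive in $B$ or negative in $B$.
\end{enumerate}
If $p=4$, the system is of the form \eqref{cubic}.
\end{Th}

The ball also loses its extremal property among domains of given volume.

\begin{Th}\label{Th2}
If $N\ge2$, the system in Theorem \ref{Th1} can be chosen so that, in addition, there are a ball $B'$ and a smooth uniformly convex domain $\Omega$ with
\[
|\Omega|=|B'|\qquad\text{and}\qquad c(\Omega)<c(B').
\]
\end{Th}

The system is explicit. We write $U=(u,v,w)$ and $\rho=\sqrt{u^2+w^2}$, and take
\begin{equation}\label{FK}
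F_K(U)=|u|^p-M\rho^{p-2}w^2-K|U|^{p-4}\big(v^2-m\rho^2\big)^2,
\end{equation}
with $m>0$ small and $M,K$ large. Apart from $|u|^p$, each term is $p$-homogeneous and smooth away from the origin in the variables on which it depends, so \eqref{F} holds. For $p=4$ we obtain \eqref{cubic} with
\begin{gather*}
\beta_{11}=1-Km^2,\qquad \beta_{22}=-K,\qquad \beta_{33}=-M-Km^2,\\
\beta_{12}=\beta_{23}=Km,\qquad \beta_{13}=-\tfrac M2-Km^2 .
\end{gather*}

The difficulty is that the Dirichlet boundary repels a concentrated solution, and thus pushes it towards the center. We need a competing effect, and it has to act in the exponentially small tail of $u$, where the nonlinearity is normally negligible. We obtain it by letting $K\to\infty$, which forces $v^2=m\rho^2$ and produces the term $m|\nabla\rho|^2$ in the energy. Where $|w|\ll u$, this term acts on $w$ as the attractive potential $-m|\nabla u|^2/u^2$, and in the tail of $u$ this potential is close to $-m$, \emph{however small $u$ is}. On the other hand, the term containing $M$ keeps $w$ out of a large ball around the peak of $u$. So $w$ can lower the energy only if there is enough room between that ball and $\partial\Omega$, and moving the peak off center creates room on one side. This recalls the dependence of the first Dirichlet eigenvalue on the position of an obstacle \cite{HKK}.

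In Section \ref{S2} we study the limit problem $K=\infty$ and compare its level with a multiple $c_*$ of the scalar level in $\R^N$. In Subsection \ref{S21} we prove, by an estimate along rays, that the level cannot fall below $c_*$ when there is little room. In Subsection \ref{S22} we construct test functions for which the gain due to $w$ exceeds the cost of approaching the boundary. In Section \ref{S3} we return to finite $K$ and prove Theorems \ref{Th1} and \ref{Th2}.

Section \ref{S4} contains the proof of the next statement, which shows that the main features of our cubic example cannot be removed.

\begin{Th}\label{Th3}
Let $N\ge2$ and let $B$ be a ball. The ground states of \eqref{P} in $B$ are radial, and $c(\Omega)\ge c(B)$ whenever $|\Omega|=|B|$, in each of the following cases:
\begin{enumerate}
\item\label{a} $\lambda_1=\dots=\lambda_k$;
\item\label{b} the system is \eqref{cubic} and $\beta_{ij}\ge0$ for all $i\ne j$;
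\item\label{c} the system is \eqref{cubic} and $\beta_{ii}\ge0$ for all $i$;
\item\label{d} the system is \eqref{cubic} and $k\le2$.
\end{enumerate}
\end{Th}

Theorem \ref{Th3} is included only to delimit the first two results. Cases (\ref{a}) and (\ref{b}) follow from known arguments \cite{Correia,Troy}, and the other two reduce to (\ref{b}) by a simple inequality; see \cite{WW} for related obstructions to the coexistence of repelling components.

Throughout, $B_r(y)$ is the open ball of center $y$ and radius $r$, and $B_r=B_r(0)$. We denote by $\|\cdot\|$ and $\|\cdot\|_p$ the norms of $H^1(\R^N)$ and $L^p(\R^N)$. Functions in $H^1_0(\Omega)$ are extended by zero, and integrals without a domain are over $\R^N$. The letter $C$ stands for positive constants independent of the parameter $d$ introduced below. If $N=1$, then $\Sph=\{\pm1\}$ with the counting measure.

\section{The limit problem}\label{S2}

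We start with the scalar problem
\[
S:=\inf_{u\in H^1(\R^N)\setminus\{0\}}\frac{\|u\|^2}{\|u\|_p^2},
\]
for which we use the following classical facts.
\begin{itemize}
\item The minimizers are the functions $tQ_y:=tQ(\cdot-y)$, $t\neq0$, $y\in\R^N$, where $Q$ is smooth, positive, radially decreasing, $\|Q\|_p=1$ and $-\Delta Q+Q=SQ^{p-1}$ \cite{GNN2,Kwong}.
\item Minimizing sequences with $\|u_n\|_p=1$ are relatively compact in $H^1(\R^N)$ up to translations \cite{Lions}.
\item The kernel of $L:=-\Delta+1-(p-1)SQ^{p-2}$ in $H^1(\R^N)$ is spanned by $\partial_1Q,\dots,\partial_NQ$ \cite{Kwong,Weinstein}; see also \cite{CGNT}.
\item Writing $Q=Q(r)$, $r=|x|$, one has $Q'(r)/Q(r)\to-1$ as $r\to\infty$ \cite{GNN2}.
\end{itemize}
The last fact gives $|\nabla Q|\le CQ$ and, for all large $r$ and all $s\ge0$,
\begin{equation}\label{decay}
Q(r+s)\le e^{-s/2}Q(r),\qquad \int_{|x|>r}Q^2\le Cr^{N-1}Q(r)^2 .
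\end{equation}

The next lemma is a standard application of the method of Bianchi and Egnell \cite{BE}.

\begin{Lem}\label{stab}
There is $c_0>0$ with the following property. For each $u\in H^1(\R^N)$ there are $t\in\R$ and $y\in\R^N$ such that
\begin{equation}\label{BEineq}
\|u\|^2-S\|u\|_p^2\ge c_0\|u-tQ_y\|^2 .
\end{equation}
If $u$ is even, one can take $y=0$.
\end{Lem}

\begin{proof}
The distance $\delta(u)$ from $u$ to $\{tQ_y\mid t\in\R,\ y\in\R^N\}$ is attained, because $Q_y\rightharpoonup0$ as $|y|\to\infty$. Suppose that $\|u_n\|_p=1$, $\delta(u_n)>0$ and $\|u_n\|^2-S=o(\delta(u_n)^2)$. Since $\delta(u_n)\le\|u_n\|$, this is a minimizing sequence, and so $\delta(u_n)\to0$. After a translation and a multiplication by a constant, we may write $u_n=Q+\phi_n$, where $\|\phi_n\|=\delta(u_n)\to0$ and $\phi_n$ is $H^1$-orthogonal to $Q,\partial_1Q,\dots,\partial_NQ$. In particular $\int Q^{p-1}\phi_n=0$, and Taylor's formula gives
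\[
\|u_n\|^2-S\|u_n\|_p^2=\langle L\phi_n,\phi_n\rangle+o(\|\phi_n\|^2).
\]
The form $\langle L\phi,\phi\rangle$ is a compact perturbation of $\|\phi\|^2$, and it is nonnegative on $Q^\perp$ by the minimality of $Q$. If it vanishes at some $\phi\in Q^\perp$, then $L\phi=\alpha Q^{p-1}$, and testing with $Q$ gives $\alpha=0$. Hence the form is coercive on $\{Q,\partial_1Q,\dots,\partial_NQ\}^\perp$, a contradiction. This proves \eqref{BEineq}.

If $u$ is even, then $\|u-tQ_y\|=\|u-tQ_{-y}\|$. Moreover $\|Q_y-Q\|\le C\|Q_y-Q_{-y}\|$, since both norms are comparable to $\min\{1,|y|\}$. Therefore $\|u-tQ\|\le C\|u-tQ_y\|$, and it suffices to decrease $c_0$.
\end{proof}

We now express all the coefficients except $K$ in terms of one large parameter $d$:
\begin{equation}\label{param}
a:=d^2,\qquad m:=d^{-2},\qquad M:=Q(a)^{2-p},\qquad \lambda_1:=1+m-m^3,\qquad\lambda_2=\lambda_3:=m^2 .
\end{equation}
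For $u,w\in H^1(\R^N)$ we have $\rho=\sqrt{u^2+w^2}\in H^1(\R^N)$, and we put
\[
D:=|\nabla u|^2-|\nabla\rho|^2 .
\]
If $v^2=m\rho^2$, then $\I(u,v,w)$ and $\int F_K(u,v,w)$ are equal, respectively, to
\begin{align*}
E(u,w)&:=(1+m)\|u\|^2+\int\big(|\nabla w|^2+m^2(1+m)w^2-mD\big),\\
G(u,w)&:=\int\big(|u|^p-M\rho^{p-2}w^2\big).
\end{align*}
The limit problem consists in minimizing $E$ under the constraint $G=1$. For $w=0$ its level in $\R^N$ is
\[
c_*:=(1+m)S .
\]

Let $z:=|w||\nabla u|/\rho$ on $\{\rho>0\}$, and $z:=0$ elsewhere. On $\{\rho>0\}$ we have
\[
D=z^2-\frac{2uw\,\nabla u\cdot\nabla w+w^2|\nabla w|^2}{\rho^2},
\]
while $D=0$ a.e.\ on $\{\rho=0\}$. Thus $|D-z^2|\le2z|\nabla w|+|\nabla w|^2\le d^{-1}z^2+2d|\nabla w|^2$ for $d\geq 1$. Consequently, almost everywhere,
\begin{equation}\label{point}
D\le|\nabla u|^2,\qquad |mD-mz^2|\le\frac1d\big(mz^2+2|\nabla w|^2\big).
\end{equation}

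\subsection{Estimates from below}\label{S21}

We first describe the pairs whose energy is below $c_*$. No symmetry is assumed here.

\begin{Lem}\label{lower}
The following holds for all large $d$. Let $u,w\in H^1(\R^N)$ satisfy $G(u,w)=1$ and $E(u,w)<c_*$. Let $t,y$ satisfy \eqref{BEineq}, and put $\phi:=u-tQ_y$. Then $|t|\ge1/2$ and
\begin{enumerate}
\item\label{l1} $w$ does not vanish a.e.\ outside $B_{a+3d}(y)$;
\item\label{l2} $\displaystyle\|\phi\|^2\le\int_{|x|>a+3d/2}Q^2$.
\end{enumerate}
\end{Lem}

\begin{proof}
We may assume that $y=0$ and, replacing $u$ by $-u$ if necessary, that $t\ge0$. All the estimates below are uniform in $(u,w)$.

\emph{Step 1.} Let $b:=M\int\rho^{p-2}w^2$, so that $\|u\|_p^p=1+b$. Since $D\le|\nabla u|^2$, we have $E(u,w)\ge\|u\|^2$. Hence
\[
S(1+b)^{2/p}+c_0\|\phi\|^2\le\|u\|^2<(1+m)S .
\]
It follows that $b\to0$, $\|\phi\|\to0$ and $t\to1$ as $d\to\infty$. For large $d$ we thus have $1/2\le t\le2$ and $b\le1$, and then $(1+b)^{2/p}\ge1+(2^{2/p}-1)b$ by concavity. Using \eqref{BEineq} again, we get
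\begin{equation}\label{step1}
0>E(u,w)-c_*\ge c_0\|\phi\|^2+c_1b+\int|\nabla w|^2-m\int D,\qquad c_1:=(2^{2/p}-1)S .
\end{equation}

\emph{Step 2.} Let $\eta:=10^{-3}$ and
\[
e:=\phi^2+|\nabla\phi|^2,\qquad \G:=\{x\in\R^N\mid |\phi|+|\nabla\phi|\le\eta Q\}.
\]
Outside $\G$ we have $Q^2\le2\eta^{-2}e$, and therefore
\[
mD\le m|\nabla u|^2\le Cm\,e\qquad\text{in }\R^N\setminus\G .
\]
In $\G$ we have $u\ge(t-\eta)Q\ge Q/4$ and $|\nabla u|\le t|Q'|+\eta Q\le CQ$. Since $z\le|w||\nabla u|/u$ there, \eqref{point} and the choice of $M$ give
\[
mD\le Cmw^2+\frac2d|\nabla w|^2\quad\text{and}\quad M\rho^{p-2}\ge4^{2-p}\qquad\text{in }\G\cap B_a .
\]
In $\G\setminus B_a$ we have, more precisely, $|\nabla u|/u\le\frac{1+\eta}{1-\eta}+o(1)$ as $d\to\infty$, and also $z\le|\nabla u|\le CQ$. So, for large $d$,
\[
mD\le V+\frac2d|\nabla w|^2\qquad\text{in }\G\setminus B_a,\qquad\text{where }V:=m\min\{1.01\,w^2,\;CQ^2\}.
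\]
We insert these three bounds in \eqref{step1}. Since $m\to0$, there is $\kappa>0$, independent of $d$, such that for large $d$
\begin{equation}\label{step2}
2\kappa\int e+\kappa\int_{\G\cap B_a}w^2+0.99\int|\nabla w|^2<\int_{|x|>a}V .
\end{equation}

\emph{Step 3.} Suppose that either $\ell=3/2$, or $\ell=3$ and $w=0$ a.e.\ outside $B_{a+3d}$. We claim that, for large $d$,
\begin{equation}\label{step3}
\int_{a<|x|<a+\ell d}V\le\kappa\int e+\kappa\int_{\G\cap B_a}w^2+0.99\int|\nabla w|^2 .
\end{equation}
For a.e.\ $\theta\in\Sph$ the function $r\mapsto w(r\theta)$ belongs to $H^1_{\rm loc}(0,\infty)$, and its derivative satisfies $|w_r|\le|\nabla w|$. We fix such a $\theta$, regard all functions as functions of $r$, and set
\[
I:=(a-1,a),\qquad \G_\theta:=\{r\in I\mid r\theta\in\G\}.
\]
Because $d/a\to0$, we have $r^{N-1}=(1+o(1))a^{N-1}$ uniformly on $(a-1,a+3d)$. Hence \eqref{step3} follows by integration in $\theta$ from
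\begin{equation}\label{ray}
\int_a^{a+\ell d}V\,dr\le\frac\kappa2\int_Ie\,dr+\frac\kappa2\int_{\G_\theta}w^2\,dr+0.98\int_{a-1}^{a+\ell d}w_r^2\,dr .
\end{equation}

If $|\G_\theta|\le1/2$, then $\int_Ie\,dr\ge\frac14\eta^2Q(a)^2$. On the other hand $\int_a^\infty V\,dr\le CmQ(a)^2$ by \eqref{decay}. So \eqref{ray} holds for large $d$.

If $|\G_\theta|>1/2$, we average the inequality $w(a)^2\le2w(r)^2+2\int_Iw_r^2$ over $r\in\G_\theta$ and obtain
\begin{equation}\label{trace}
w(a)^2\le4\int_{\G_\theta}w^2\,dr+2\int_Iw_r^2\,dr .
\end{equation}
On $(a,a+\ell d)$ we define
\[
\widetilde w:=w-w(a)\quad\text{if }\ell=\tfrac32,\qquad
\widetilde w:=w-w(a)\Big(1-\frac{r-a}{3d}\Big)\quad\text{if }\ell=3 .
\]
In the first case $\widetilde w$ vanishes at one end of an interval of length $3d/2$. In the second case it vanishes at both ends of an interval of length $3d$. In both cases the Poincar\'e inequality gives
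\[
\int_a^{a+\ell d}\widetilde w^2\,dr\le\frac{9d^2}{\pi^2}\int_a^{a+\ell d}\widetilde w_r^2\,dr\le\frac{9d^2}{\pi^2}\int_a^{a+\ell d}w_r^2\,dr .
\]
Now $w^2\le1.01\,\widetilde w^2+101\,w(a)^2$, $m=d^{-2}$ and $1.01^2\cdot9/\pi^2<0.94$. Therefore
\[
\int_a^{a+\ell d}V\,dr\le0.94\int_a^{a+\ell d}w_r^2\,dr+\frac Cd\,w(a)^2 .
\]
Together with \eqref{trace}, this proves \eqref{ray} for large $d$, and the claim follows.

\emph{Step 4.} If $w=0$ a.e.\ outside $B_{a+3d}$, then so is $V$, and \eqref{step3} with $\ell=3$ contradicts \eqref{step2}. This proves (\ref{l1}). From \eqref{step2} and \eqref{step3} with $\ell=3/2$ we get
\[
\kappa\|\phi\|^2\le\int_{|x|>a+3d/2}V\le Cm\int_{|x|>a+3d/2}Q^2,
\]
which gives (\ref{l2}) for large $d$.
\end{proof}

\begin{Prop}\label{PropLow}
For all large $d$, we have $E(u,w)\ge c_*$ whenever $G(u,w)=1$ and one of the following conditions holds:
\begin{enumerate}
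\item\label{p1} $u,w\in H^1_0(B_{a+3d})$ and $u$ is even;
\item\label{p2} $u,w\in H^1_0(B_{a+2d})$.
\end{enumerate}
\end{Prop}

\begin{proof}
Suppose that $E(u,w)<c_*$. In case (\ref{p1}) we can take $y=0$ in Lemma \ref{stab}, and this contradicts (\ref{l1}) of Lemma \ref{lower}.

In case (\ref{p2}), the same statement shows that $B_{a+2d}\not\subset B_{a+3d}(y)$, so that $|y|>d$. Let
\[
x_0:=\max\{|y|,a+2d+1\}\,\frac y{|y|}.
\]
The ball $B_1(x_0)$ is disjoint from $B_{a+2d}$ and is contained in $B_{a+d+2}(y)$. On it $\phi=-tQ_y$ with $|t|\ge1/2$. By (\ref{l2}) of Lemma \ref{lower} and \eqref{decay},
\[
Q(a+d+2)^2\le C\|\phi\|^2\le Ca^{N-1}Q\big(a+\tfrac32d\big)^2\le Cd^{2N-2}e^{-d/2}Q(a+d+2)^2 .
\]
This is impossible for large $d$.
\end{proof}

\subsection{Estimates from above}\label{S22}

We now show that the level falls below $c_*$ if there is enough room in some open set of directions.

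\begin{Lem}\label{upper}
Let $\Sigma\subset\Sph$ be open and nonempty, and let $s,s',\Lambda$ satisfy
\begin{equation}\label{cot}
\frac\pi2<s<\pi,\qquad s<s'<\Lambda,\qquad \cot s+\frac1{\Lambda-s}<0 .
\end{equation}
For all large $d$ there are smooth functions $u,w$, compactly supported in
\[
\Omega_d:=B_{a+s'd}\cup\{r\theta\mid a<r<a+\Lambda d,\ \theta\in\Sigma\},
\]
such that $G(u,w)=1$ and $E(u,w)<c_*$.
\end{Lem}

\begin{proof}
Let $\psi_0\in H^1_0(0,\Lambda)$ be equal to $\sin\tau$ for $\tau\in[0,s]$ and affine on $[s,\Lambda]$. Then
\[
\int_0^\Lambda(\psi_0')^2-\int_0^s\psi_0^2=\sin^2s\,\Big(\cot s+\frac1{\Lambda-s}\Big)<0 .
\]
By density there is $\psi\in C_c^\infty(0,\Lambda)$ with
\[
\gamma:=\int_0^s\psi^2-\int_0^\Lambda(\psi')^2>0 .
\]
We fix $\tau_0\in(0,s)$ such that $\psi=0$ on $(0,\tau_0)$, and $\chi\in C_c^\infty(\Sigma)$ with $\int_{\Sph}\chi^2=1$. Let $\zeta\in C_c^\infty(B_{a+s'd})$ satisfy $0\le\zeta\le1$, $|\nabla\zeta|\le2$ and $\zeta=1$ on $B_{a+s'd-1}$. With $s'':=(s+s')/2$, we define
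\[
\sigma:=Q(a+s''d),\qquad u:=\zeta Q,\qquad w(r\theta):=\sigma\,\psi\Big(\frac{r-a}d\Big)\chi(\theta).
\]
We expand $E$ and $G$ at the order $\eps:=\sigma^2a^{N-1}/d$, which tends to $0$ as $d\to\infty$.

By \eqref{decay}, the error due to the cut-off satisfies
\[
\big|\|u\|^2-S\big|+\big|\|u\|_p^p-1\big|\le C\int_{|x|>a+s'd-1}Q^2\le Ca^{N-1}\sigma^2e^{-(s'-s'')d}=o(\eps).
\]
Since $d/a\to0$, the angular derivatives of $w$ are negligible, and
\[
\int|\nabla w|^2=\eps\int_0^\Lambda(\psi')^2+o(\eps),\qquad
m\int_{|x|<a+sd}w^2=\eps\int_0^s\psi^2+o(\eps),\qquad m\int w^2=O(\eps).
\]
For $a<|x|<a+sd$ we have $u=Q$ and $|w|/Q\le Ce^{-(s''-s)d/2}$. Hence $z^2=(1+o(1))w^2$ uniformly in this region, and \eqref{point} yields
\[
m\int D\ge\Big(1-\frac1d\Big)m\int z^2-\frac2d\int|\nabla w|^2\ge\eps\int_0^s\psi^2+o(\eps).
\]
Finally, on the support of $w$ we have $\rho\le CQ(a+\tau_0d)$, so that
\[
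M\int\rho^{p-2}w^2\le Ce^{-(p-2)\tau_0d/2}\,d^2\eps=o(\eps).
\]
Collecting these estimates, we find
\[
E(u,w)\le c_*-\gamma\eps+o(\eps),\qquad G(u,w)=1+o(\eps).
\]
Thus $E(u,w)<c_*G(u,w)^{2/p}$ for large $d$, and it remains to divide $(u,w)$ by $G(u,w)^{1/p}$.
\end{proof}

\section{Nonradial ground states for \eqref{P}}\label{S3}

In this section the coefficients are given by \eqref{param} and $F=F_K$ is given by \eqref{FK}. We write $c_K(\Omega)$ for the corresponding level. For a closed subspace $X$ of $H^1_0(\Omega)^3$, we put
\[
c_K(X):=\inf\Big\{\I(U)\;\Big|\;U\in X,\ \int F_K(U)=1\Big\},
\]
with $\inf\emptyset=+\infty$. Upper bounds pass directly from the limit problem to \eqref{P}. Indeed, if $u,w\in H^1_0(\Omega)$ and $G(u,w)=1$, then testing with $(u,\sqrt m\,\rho,w)$ gives
\begin{equation}\label{cKup}
c_K(\Omega)\le E(u,w)\qquad\text{for every }K>0 .
\end{equation}
Lower bounds pass to \eqref{P} by compactness.

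\begin{Lem}\label{Klim}
Let $d$, $\Omega$ and $X$ be fixed. Suppose that $E(u,w)\ge c_*$ for every $(u,v,w)\in X$ with $v^2=m\rho^2$ and $G(u,w)=1$. Then
\[
\liminf_{K\to\infty}c_K(X)\ge c_* .
\]
\end{Lem}

\begin{proof}
Let $K_n\to\infty$, and let $U_n=(u_n,v_n,w_n)\in X$ satisfy $\int F_{K_n}(U_n)=1$, with $\I(U_n)$ converging to a finite limit. Along a subsequence, $U_n$ converges to some $U=(u,v,w)\in X$, weakly in $H^1_0(\Omega)^3$ and strongly in $L^p(\Omega)^3$. The function $P(U):=|U|^{p-4}(v^2-m\rho^2)^2$ is continuous, $0\le P(U)\le C|U|^p$, and
\[
G(u_n,w_n)=1+K_n\int P(U_n).
\]
The left-hand side converges to $G(u,w)$. Therefore $G(u,w)\ge1$ and $\int P(U)=0$, that is, $v^2=m\rho^2$. By homogeneity and the hypothesis,
\[
\lim_n\I(U_n)\ge\I(U)=E(u,w)\ge c_*G(u,w)^{2/p}\ge c_* .\qedhere
\]
\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem \ref{Th1}]
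Let $B:=B_{a+3d}$. We apply Lemma \ref{upper} with
\[
s=2.4,\qquad s'=2.5,\qquad\Lambda=3.4,\qquad\Sigma=\{\theta\in\Sph\mid\theta_1>0.9\}.
\]
Condition \eqref{cot} holds, since $3\pi/4<s<\pi$ gives $\cot s<-1$.

Let $x_1:=(d/2,0,\dots,0)$. Clearly $B_{a+s'd}\subset B_{a+3d}(x_1)$. If $a<r<a+\Lambda d$ and $\theta\in\Sigma$, then
\[
|r\theta-x_1|=r-\tfrac d2\theta_1+O(d^2/a)\le a+2.95\,d+O(1).
\]
So $\Omega_d\subset B_{a+3d}(x_1)$ for large $d$. We fix $d$ so large that this inclusion, Lemma \ref{upper} and Proposition \ref{PropLow} all hold. Translating the functions of Lemma \ref{upper} and using \eqref{cKup}, we find $c'<c_*$ such that
\begin{equation}\label{cprime}
c_K(B)\le c'\qquad\text{for every }K>0 .
\end{equation}

Let $X_0\subset H^1_0(B)^3$ be the subspace of even maps. For $i=1,2,3$, let $X_i$ be the subspace of maps whose $i$-th component is zero. Each of them satisfies the hypothesis of Lemma \ref{Klim}:
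\begin{itemize}
\item for $X_0$ this is (\ref{p1}) of Proposition \ref{PropLow};
\item in $X_1$ and $X_2$ no map satisfies both $v^2=m\rho^2$ and $G(u,w)=1$;
\item in $X_3$ we have $E(u,0)=(1+m)\|u\|^2\ge c_*\|u\|_p^2$.
\end{itemize}
Hence, for all large $K$,
\[
c_K(X_i)>c'\ge c_K(B),\qquad i=0,1,2,3 .
\]
It follows that no ground state is even and that no ground state has a zero component.

If $U$ is a ground state, then so is $(|u_1|,|u_2|,|u_3|)$, because $F_K$ is even in each variable. Both are classical solutions, since $p$ is subcritical. By \eqref{F} we have $|\partial_iF_K(U)|\le C|U|^{p-2}|u_i|$, so the strong maximum principle gives $|u_i|>0$ in $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
Since $N\ge2$, there is $h\in C^\infty(\Sph)$ such that $h\ge1.9$ everywhere, $h\ge7$ on a nonempty open set $\Sigma$, and the mean value of $h$ is less than $2$. We put
\[
B':=B_{a+2d},\qquad\Omega':=\{r\theta\mid0\le r<a+d\,h(\theta),\ \theta\in\Sph\}.
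\]
The boundary of $a^{-1}\Omega'$ converges to the unit sphere in $C^2$ as $d\to\infty$. Moreover
\[
|\Omega'|-|B'|=a^{N-1}d\,\Big(\int_{\Sph}(h-2)+o(1)\Big).
\]
So, for large $d$, the domain $\Omega'$ is smooth and uniformly convex, and $|\Omega'|<|B'|$. Let $\Omega\supset\Omega'$ be its dilate with $|\Omega|=|B'|$.

The numbers $s=1.8$, $s'=1.9$, $\Lambda=7$ satisfy \eqref{cot}, since
\[
\cot s=-\tan\big(1.8-\tfrac\pi2\big)<-0.22<-\frac1{5.2}.
\]
The corresponding set $\Omega_d$ is contained in $\Omega'$. We fix $d$ large enough for both this proof and the previous one. By Lemma \ref{upper} and \eqref{cKup}, there is $c''<c_*$ such that $c_K(\Omega)\le c''$ for every $K$. By (\ref{p2}) of Proposition \ref{PropLow} and Lemma \ref{Klim} with $X=H^1_0(B')^3$, we have $c_K(B')>c''$ for all large $K$. Any sufficiently large $K$ thus serves for both theorems.
\end{proof}

\begin{Rem}
The conclusions follow from finitely many strict inequalities between levels. On each subspace $X$, the quantity $\sup_{U\in X\setminus\{0\}}\I(U)^{-p/2}\int F(U)$ depends continuously on the $\lambda_i$ and on the restriction of $F$ to the unit sphere, in the uniform norm. Hence both theorems persist under small perturbations. In the cubic case they hold for a nonempty open set of coefficients $(\lambda_i,\beta_{ij})$.
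\end{Rem}

\section{Symmetry results}\label{S4}

\begin{proof}[Proof of (\ref{a}) of Theorem \ref{Th3}]
We reduce the problem to a scalar one and to a finite-dimensional one, as in \cite{Correia} and \cite[Section 2]{DM}. Let $\lambda$ be the common value of the $\lambda_i$, let $\mu:=\max_{|\xi|=1}F(\xi)$, and let
\[
S(\Omega):=\min\Big\{\int_\Omega|\nabla f|^2+\lambda f^2\;\Big|\;f\in H^1_0(\Omega),\ \|f\|_p=1\Big\}.
\]
If $\int F(U)=1$, then
\[
\I(U)\ge\int_\Omega\big|\nabla|U|\big|^2+\lambda|U|^2\ge S(\Omega)\,\big\||U|\big\|_p^2\ge S(\Omega)\mu^{-2/p}.
\]
Equality holds for a suitable multiple of $\xi f$, where $\xi$ attains $\mu$ and $f$ attains $S(\Omega)$. So $c(\Omega)=S(\Omega)\mu^{-2/p}$, and $c(\Omega)\ge c(B)$ by Schwarz symmetrization.

If $U$ is a minimizer in $B$, all the inequalities above are equalities. Then $|U|$ is a multiple of a scalar minimizer, so it is positive and, by \cite{GNN}, radial. The identity $|\nabla U|^2=|\nabla|U||^2+|U|^2|\nabla(U/|U|)|^2$ shows that $U/|U|$ is constant.
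\end{proof}

\begin{proof}[Proof of (\ref{b}), (\ref{c}) and (\ref{d}) of Theorem \ref{Th3}]
Let $U$ be a ground state of \eqref{cubic} in a bounded domain. We discard its zero components. As in the proof of Theorem \ref{Th1}, we may assume that the remaining ones are positive. We claim that $\beta_{ij}\ge0$ for any two distinct remaining indices. In case (\ref{b}) this is the hypothesis. For the other cases, put
\[
\Gamma_{ij}:=\beta_{ij}\int u_i^2u_j^2,\qquad q_i:=\int|\nabla u_i|^2+\lambda_iu_i^2=\sum_j\Gamma_{ij}>0,\qquad q:=\sum_iq_i .
\]
Comparing $U$ with $(\sqrt{s_i}\,u_i)_i$, we see that the quadratic form
\[
\frac1q\Big(\sum_iq_is_i\Big)^2-\sum_{i,j}\Gamma_{ij}s_is_j
\]
is nonnegative when all $s_i\ge0$. It vanishes at $(1,\dots,1)$, which is an interior point of this cone, so it is nonnegative everywhere. Choosing $s_i=q_j$, $s_j=-q_i$ and all other entries zero, we obtain
\begin{equation}\label{Gamma}
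q_j^2\,\Gamma_{ii}+q_i^2\,\Gamma_{jj}\le2q_iq_j\,\Gamma_{ij}.
\end{equation}
In case (\ref{c}) this gives $\Gamma_{ij}\ge0$. In case (\ref{d}), if $\Gamma_{12}<0$, then $\Gamma_{ii}=q_i-\Gamma_{12}>0$ for $i=1,2$, which contradicts \eqref{Gamma}. The claim is proved.

The nonzero components of $U$ therefore solve a cooperative system. If the domain is $B$, they are radial by Troy's theorem \cite{Troy}. In a general domain $\Omega$, the Schwarz symmetrization of each component does not increase $\I$, by the P\'olya--Szeg\H{o} inequality. It preserves each $\int u_i^4$ and does not decrease any $\int u_i^2u_j^2$, so it does not decrease $\int F(U)$. Hence $c(B)\le c(\Omega)$.
\end{proof}

\end{document}
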